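# Sharp solvability conditions and error estimates of the Lagrange multiplier approach for gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrange multiplier approach for gradient flows requires the solution of a scalar nonlinear equation at each time step. For a second-order scheme for the Cahn–Hilliard equation, Cheng, Shen and Wang proved unique solvability and convergence when the time derivative $S$ of the nonlinear part of the energy satisfies $|S|\ge\gamma>0$ and the time step satisfies $\tau\le(\gamma/4)^4$. We replace this restriction by $\tau\le c\gamma$ and show that the linear dependence is sharp: for an open set of initial data, the scheme reaches an equation with no real root for every small $\tau$. We then remove the assumption on $S$. Both their modified scheme and a parameter-free continuation of the original scheme are shown to be well defined and convergent whether or not $S$ vanishes. When the zeros of $S$ are simple, we compute the leading error term of the continued scheme. It has size $\tau^2|\log\tau|$ at a zero, and second order is recovered after the zero has been passed.

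## 1. Introduction

Let $\mathcal L$ and $\mathcal G$ be nonnegative self-adjoint operators and let $F$ be a nonlinear potential. The gradient flow
$$
\partial_t\phi=-\mathcal G\mu,\qquad \mu=\frac{\delta E}{\delta\phi},\qquad E(\phi)=\tfrac12(\mathcal L\phi,\phi)+(F(\phi),1),
$$
dissipates its energy at the rate $(\mathcal G\mu,\mu)$, and a good time discretization should inherit this property.

Convex splitting [4, 5] achieves this at the cost of a nonlinear system at each step. Stabilized schemes [12] are linear, but usually need a bound on $F''$. The IEQ and SAV approaches [13, 11] are linear and dissipate an energy written in terms of auxiliary variables. The Lagrange multiplier approach of Cheng, Liu and Shen [2] multiplies $F'$ by a scalar $\eta\approx1$, chosen so that a discrete chain rule holds for $(F(\phi),1)$. It needs only constant-coefficient linear solves and one scalar equation, but that equation may have no suitable root.

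The main analysis of this difficulty is due to Cheng, Shen and Wang [3], whose results we quote from the arXiv version. With $\Phi$ the exact solution and $\tau$ the time step, they identified the relevant quantity as
$$
S(t)=\frac{d}{dt}\int_\Omega F(\Phi)\,dx,\qquad S_n=S(t^n),\qquad t^n=n\tau. \tag{1.1}
$$
For the Cahn–Hilliard equation, assuming $|S|\ge\gamma$ on $[0,T]$ and a small time step with $\tau\le(\gamma/4)^4$, they obtained a unique multiplier within $S_n^2/16$ of $1$ and a second-order error bound [3, Theorems 3.1 and 4.1]. They expected the restriction on $\tau$ to be pessimistic. They also proposed a modified scheme that switches the multiplier off when $S$ is small, and tested it numerically. Their convergence theorem does not cover a change of sign of $S$, although this happens even for two-mode perturbations of a constant state (see Section 5).

Earlier, Onuma and Sato [10] proved one-step existence for a first-order scheme in finite dimensions when the analogue of $S$ is nonzero. They observed that the scalar equation is quadratic to leading order and has a second root, and they recommended the root nearest to $1$. They also used convexity of the scalar equation in the special case of a convex energy with no quadratic part split off. Kovács, Li and Lubich [7] proved optimal error bounds for multiplier methods for mean curvature flow, where the slope of the scalar equation stays away from zero. Other works avoid the difficulty by changing the constraint or the dissipated energy [6, 8, 9, 14]. We know of no analysis of the original scheme at a zero of $S$.

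We study the scheme of [3], in the same norms, and prove the following.

- The condition $|S_n|\ge K\tau$ suffices for solvability, with uniqueness within $c|S_n|$ of $1$ (Theorem 3.1). Both powers are optimal (Theorem 5.1 and Remark 4.4).
- With no assumption on $S$, the modified scheme of [3] is well defined for every tolerance $\gamma\ge2K\tau$, and its error is at most $C\tau^2\big(1+\int_0^T(\gamma+|S|)^{-1}dt\big)$. For nonstationary solutions, the same bound with $\gamma=\tau$ holds for a parameter-free continuation of the original scheme (Theorem 4.1).
- If the zeros of $S$ are simple, the error of the continued scheme equals an explicit logarithmic term up to $O(\tau^2)$ (Theorem 4.2).
- At a simple zero, the original scheme can break down for every small $\tau$, and it can also pass through for every small $\tau$. Each behavior occurs on an open set of data (Theorem 5.1).

Two observations drive the proofs. First, the scalar equation is convex on the whole real line when $\tau\le3\varepsilon^2$, whatever the data. The distance of the multiplier from $1$ is therefore bounded by the square root of a residual, which closes an induction even where the slope of the equation vanishes. Second, the error depends on the multipliers only through the signed sums $\tau\sum(\eta-1)$, so the contributions from the two sides of a zero cancel. The induction between solvability and error estimates, and the energy method in $H^4$, follow [3].

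Section 2 describes the schemes and proves convexity. Sections 3 and 4 treat solvability and convergence, Section 5 proves sharpness, and Section 6 concludes.

## 2. The Lagrange multiplier approach and two modified versions

Let $\Omega=(0,2\pi)^d$, $d\le3$, with periodic boundary conditions. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Set
$$
F(\phi)=\tfrac14(\phi^2-1)^2,\qquad f=F',\qquad \mathcal A=\varepsilon^2\Delta^2,\qquad E(\phi)=\tfrac{\varepsilon^2}2\|\nabla\phi\|^2+(F(\phi),1).
$$
The Cahn–Hilliard equation is
$$
\Phi_t+\mathcal A\Phi=\Delta f(\Phi),\qquad 0\le t\le T. \tag{2.1}
$$
Let $N=\lfloor T/\tau\rfloor$ and $\phi^{*,n}=\frac32\phi^n-\frac12\phi^{n-1}$, and write the multiplier as $\eta^{n+1/2}=1+\lambda_n$. For $1\le n\le N-1$, the scheme analyzed in [3] is
$$
\frac{\phi^{n+1}-\phi^n}{\tau}=\Delta\mu^{n+1},\qquad \mu^{n+1}=(1+\lambda_n)f(\phi^{*,n})-\varepsilon^2\Delta\big(\tfrac34\phi^{n+1}+\tfrac14\phi^{n-1}\big), \tag{2.2}
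$$
$$
\big(F(\phi^{n+1})-F(\phi^n),1\big)=(1+\lambda_n)\big(f(\phi^{*,n}),\phi^{n+1}-\phi^n\big). \tag{2.3}
$$
With $R=(I+\frac34\tau\mathcal A)^{-1}$, define
$$
q^n=R\Delta f(\phi^{*,n}),\qquad v^n=q^n-R\mathcal A\big(\tfrac34\phi^n+\tfrac14\phi^{n-1}\big).
$$
Then (2.2) says that $\phi^{n+1}=\phi^n+\tau(v^n+\lambda_nq^n)$. The constraint (2.3) says that $\lambda_n$ solves
$$
G_n(\lambda):=\frac1\tau\big(F(\phi^n+\tau(v^n+\lambda q^n))-F(\phi^n),1\big)-(1+\lambda)\big(f(\phi^{*,n}),v^n+\lambda q^n\big)=0. \tag{2.4}
$$
The function $G_n$ is a polynomial of degree at most four.

Let $\tilde E^n=E(\phi^n)+\frac{\varepsilon^2}8\|\nabla(\phi^n-\phi^{n-1})\|^2$. Pairing (2.2) with $\tau\mu^{n+1}$, as in [3], gives for any value of $\lambda_n$
$$
\tilde E^{n+1}-\tilde E^n=-\tau\|\nabla\mu^{n+1}\|^2-\frac{\varepsilon^2}8\|\nabla(\phi^{n+1}-2\phi^n+\phi^{n-1})\|^2+\tau G_n(\lambda_n). \tag{2.5}
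$$

The following property does not require the numerical solution to be close to an exact one.

**Theorem 2.1.** *Let $\phi^n,\phi^{n-1}\in H^4$, $\tau\le3\varepsilon^2$, and $\alpha_n=-(f(\phi^{*,n}),q^n)$. Then $\alpha_n\ge0$ and*
$$
G_n''(\lambda)\ge\beta_n:=\Big(2-\sqrt{\tau/(3\varepsilon^2)}\Big)\alpha_n\ge\alpha_n\qquad\text{for all }\lambda\in\mathbb R.
$$
*If $\alpha_n>0$, then (2.4) has at most two real roots. If $\alpha_n=0$, then $G_n$ is constant.*

*Proof.* Differentiating twice gives
$$
G_n''(\lambda)=2\alpha_n+\tau\big(f'(\phi^n+\tau v^n+\tau\lambda q^n)\,q^n,q^n\big). \tag{2.6}
$$
Since $f'\ge-1$, this is at least $2\alpha_n-\tau\|q^n\|^2$. Let $c_\ell$ be the coefficients of $f(\phi^{*,n})$ in the orthonormal Fourier basis, and put $m_\ell=1+\frac34\tau\varepsilon^2|\ell|^4$. Then $m_\ell\ge\sqrt{3\tau}\,\varepsilon|\ell|^2$, so
$$
\alpha_n=\sum_\ell\frac{|\ell|^2}{m_\ell}|c_\ell|^2,\qquad \tau\|q^n\|^2=\sum_\ell\frac{\tau|\ell|^2}{m_\ell}\,\frac{|\ell|^2}{m_\ell}|c_\ell|^2\le\sqrt{\frac{\tau}{3\varepsilon^2}}\;\alpha_n .
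$$
This proves the lower bound. If $\alpha_n=0$, then $f(\phi^{*,n})$ is constant and $q^n=0$. Since $v^n$ has mean zero, $G_n$ is then constant. ∎

From now on $\tau\le\min(1,3\varepsilon^2)$. If $G_n$ has a real root, let $\lambda_n^\star$ be the root of least modulus, taking the positive one in case of a tie. Otherwise let $\lambda_n^\star$ be the minimizer of $G_n$, or $0$ if $G_n$ is constant.

**Lemma 2.2.** *If $\alpha_n>0$, then*
$$
\tfrac12\beta_n(\lambda_n^\star)^2\le|G_n(0)|,\qquad 0\le G_n(\lambda_n^\star)\le|G_n(0)|,\qquad \min_{\mathbb R}G_n\ge G_n(0)-\frac{G_n'(0)^2}{2\beta_n}.
$$

*Proof.* Drop the index. The last inequality follows from $G(\lambda)\ge G(0)+G'(0)\lambda+\frac12\beta\lambda^2$. For the others we may assume $G'(0)\le0$, by reflection.

If $G(0)\le0$, the same lower bound yields a root in $[-\sqrt{2|G(0)|/\beta},0]$, and both claims follow. If $G(0)>0$, then $\lambda^\star$ lies between $0$ and the minimizer of $G$. Hence $\lambda^\star\ge0$, $G'(\lambda^\star)\le0$ and $G(\lambda^\star)\ge0$. Expanding about $\lambda^\star$ gives $G(0)\ge G(\lambda^\star)+\frac12\beta(\lambda^\star)^2$. ∎

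We consider three ways of choosing $\lambda_n$ in (2.2).

- **(O) The original scheme.** Take $\lambda_n=\lambda_n^\star$ if (2.4) has a real root. Otherwise the scheme *breaks down at step $n$*.
- **(M) The modified scheme of [3], with tolerance $\gamma$.** Compute $\Theta_n=\tau^{-1}(F(\phi^n+\tau v^n)-F(\phi^n),1)$. If $|\Theta_n|>\gamma$, proceed as in (O). Otherwise take $\lambda_n=0$.
- **(LR) The least-residual scheme.** Always take $\lambda_n=\lambda_n^\star$.

Scheme (LR) has no parameter, needs no additional linear solve, and cannot break down. It coincides with (O) for as long as (O) is defined.

## 3. The unique solvability of (2.4)

### 3.1. The main result

We assume that
$$
\Phi\in\mathcal R:=C^3([0,T];H^2)\cap C^2([0,T];H^6)\cap C^1([0,T];H^{10}).
$$
The third condition follows from the second by applying elliptic regularity twice to (2.1). Thus no more derivatives are required than in [3].

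Write $\Phi^n=\Phi(t^n)$ and $e^n=\phi^n-\Phi^n$. We assume that $e^0$ and $e^1$ have mean zero and that
$$
\|\Phi\|_{\mathcal R}\le A^*,\qquad \|e^0\|_{H^6}+\|e^1\|_{H^6}\le A^*\tau^2. \tag{3.1}
$$
For example, take $\phi^0=\Phi^0$ and compute $\phi^1$ from (2.2) with $\phi^{-1}=\phi^0$ and $\eta^{1/2}=1$. Then
$$
e^1=-R\big[\Phi^1-\Phi^0-\tau\Phi_t(0)+\tfrac34\tau\mathcal A(\Phi^1-\Phi^0)\big],
$$
which is $O(\tau^2)$ in $H^6$.

In this section, all constants, including those implied by $O(\cdot)$, depend only on $A^*$, $\varepsilon$ and $T$, unless a dependence on a parameter $L$ is displayed.

**Theorem 3.1.** *There are constants $K\ge1$ and $\tau_0,c,C>0$ with the following property. Let $\tau\le\tau_0$ and $n\le N-1$, and suppose that*
$$
|S_k|\ge K\tau\qquad\text{for }1\le k\le n.
$$
*Then (O) is defined up to $\phi^{n+1}$. For each such $k$, the equation $G_k=0$ has exactly two real roots. Exactly one of them lies in $[-c|S_k|,c|S_k|]$. This root is $\lambda_k$, and it satisfies*
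$$
|\lambda_k|\le C\tau^2/|S_k|.
$$

### 3.2. Some preliminary estimates

We first study (2.2) with arbitrary small multipliers. Put $\psi=\Delta f(\Phi)\in C^1([0,T];H^8)$, $\psi^k=\psi(t^k)$, and
$$
\Lambda_k=\tau\sum_{j=1}^{k-1}\lambda_j,\qquad z^k=e^k-\Lambda_k\psi^k,\qquad \delta_m=\tau^2+\max_{k\le m}|\Lambda_k|,
$$
where $\Lambda_0=\Lambda_1=0$. The error is measured by
$$
\mathcal N_m=\max_{k\le m}\|e^k\|_{H^4}+\Big(\tau\sum_{k=0}^m\|e^k\|_{H^6}^2\Big)^{1/2}.
$$

**Lemma 3.2.** *There is $\tau_0>0$ such that, if $\tau\le\tau_0$, $n\le N$, and $|\lambda_k|\le\tau^{1/2}$ for $1\le k<n$, then for all $m\le n$*
$$
\|z^m\|_{H^4}^2+\tau\sum_{k=0}^m\|z^k\|_{H^6}^2\le C\Big(\tau^4+\tau\sum_{k=0}^m\Lambda_k^2\Big),\qquad \mathcal N_m\le C\delta_m. \tag{3.2}
$$

*Proof.* Let $V^k=(\Phi^{k+1}-\Phi^k)/\tau$ and $\Phi^{*,k}=\frac32\Phi^k-\frac12\Phi^{k-1}$. Taylor expansion about $t^k+\tau/2$ shows that the truncation error
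$$
\xi^k=V^k+\mathcal A\big(\tfrac34\Phi^{k+1}+\tfrac14\Phi^{k-1}\big)-\Delta f(\Phi^{*,k})
$$
satisfies $\|\xi^k\|_{H^2}\le C\tau^2$. Subtract this relation from (2.2) and use
$$
\Lambda_{k+1}\psi^{k+1}-\Lambda_k\psi^k=\tau\lambda_k\psi^{k+1}+\Lambda_k(\psi^{k+1}-\psi^k).
$$
The result is
$$
z^{k+1}-z^k+\tau\mathcal A\big(\tfrac34z^{k+1}+\tfrac14z^{k-1}\big)=\tau h^k, \tag{3.3}
$$
where
$$
\begin{aligned}
h^k={}&(1+\lambda_k)\Delta\big(f(\phi^{*,k})-f(\Phi^{*,k})\big)+\lambda_k\big(\Delta f(\Phi^{*,k})-\psi^{k+1}\big)-\xi^k\\
&-\Lambda_k\frac{\psi^{k+1}-\psi^k}{\tau}-\mathcal A\big(\tfrac34\Lambda_{k+1}\psi^{k+1}+\tfrac14\Lambda_{k-1}\psi^{k-1}\big).
\end{aligned}
$$
All $z^k$ have mean zero, so $\|\Delta^jz^k\|$ is equivalent to $\|z^k\|_{H^{2j}}$ for $j=2,3$.

For $m\le1$ the claim follows from (3.1). Let $m\ge2$, and suppose inductively that $\|e^k\|_{H^4}\le1$ for $k<m$. The space $H^4$ is an algebra, and the second term of $h^k$ is bounded in $H^2$ by $C\tau|\lambda_k|\le C(|\Lambda_{k+1}|+|\Lambda_k|)$. Hence, for $1\le k<m$,
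$$
\|h^k\|_{H^2}\le C\big(\|z^k\|_{H^4}+\|z^{k-1}\|_{H^4}+|\Lambda_{k+1}|+|\Lambda_k|+|\Lambda_{k-1}|+\tau^2\big).
$$
Apply $\Delta$ to (3.3), pair with $2\Delta^3z^{k+1}$, and use Young's inequality:
$$
\|\Delta^2z^{k+1}\|^2-\|\Delta^2z^k\|^2+\varepsilon^2\tau\Big(\tfrac34\|\Delta^3z^{k+1}\|^2-\tfrac14\|\Delta^3z^{k-1}\|^2\Big)\le2\varepsilon^{-2}\tau\|\Delta h^k\|^2.
$$
Summation, (3.1) and the discrete Gronwall inequality give the first bound in (3.2), with $C$ independent of $m$. The second bound follows from $e^k=z^k+\Lambda_k\psi^k$. Finally, $\delta_m\le\tau^2+T\tau^{1/2}$, so $\|e^m\|_{H^4}\le1$ if $\tau_0$ is small. This completes the induction. ∎

Besides $S=(f(\Phi),\Phi_t)$, three functions of time govern the scalar equation:
$$
a=\|\nabla f(\Phi)\|^2,\qquad b=(f'(\Phi)\Phi_t,\psi),\qquad D=\tfrac12(f'(\Phi)\Phi_t,\Phi_{tt})+\tfrac14(\Phi,\Phi_t^3).
$$
We have $S\in C^2[0,T]$ and $a,b,D\in C^1[0,T]$, with norms bounded by $C$.

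**Lemma 3.3.** *Under the assumptions of Lemma 3.2, with $1\le n\le N-1$, we have $G_1(0)=O(\tau^2)$ and*
$$
G_n(0)=\tau^2D(t^n)-\tfrac\tau2\,b(t^n)\lambda_{n-1}+O(\tau\delta_n)\qquad(n\ge2), \tag{3.4}
$$
$$
G_n'(0)=-S_n-\tfrac\tau2\big(S'(t^n)-b(t^n)\big)+O(\delta_n), \tag{3.5}
$$
$$
\alpha_n=a(t^n)+O(\tau+\delta_n),\qquad \Theta_n=S_n+O(\tau+\delta_n). \tag{3.6}
$$
*Moreover, $0\le G_n''(\lambda)\le C$ for $|\lambda|\le1$.*

*Proof.* Write $\delta=\delta_n$, $v=v^n$, $q=q^n$ and $\phi^*=\phi^{*,n}$. Exact quantities without an index are evaluated at $t^n$. We shall use $\tau^2\le\delta\le C\tau^{1/2}$ and, for $n\ge2$, $\tau|\lambda_{n-1}|\le2\delta$.

*Step 1: the increments.* For $1\le k\le n$, the definitions give
$$
v^k-V^k=R\Big[\Delta\big(f(\phi^{*,k})-f(\Phi^{*,k})\big)-\mathcal A\big(\tfrac34e^k+\tfrac14e^{k-1}\big)-\xi^k\Big].
$$
By Lemma 3.2, the bracket is $O(\delta)$ in $L^2$. The operator $R$ is a contraction on each $H^s$, and it satisfies $\|Rg\|_{H^2}\le C\tau^{-1/2}\|g\|$ and $\|Rg-g\|\le\tau\|\mathcal Ag\|$. Since $H^2\subset L^\infty$, it follows that
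$$
\|v^k-V^k\|\le C\delta,\qquad \|q^k-\psi^k\|\le C(\tau+\delta),\qquad \|v^k\|_{L^\infty}+\|q^k\|_{L^\infty}\le C. \tag{3.7}
$$
Let $u=(\phi^n-\phi^{n-1})/\tau$. For $n\ge2$ we have $u=v^{n-1}+\lambda_{n-1}q^{n-1}$, so
$$
v-u=\tau\Phi_{tt}-\lambda_{n-1}\psi+O(\delta)\quad\text{in }L^2. \tag{3.8}
$$
For $n=1$, (3.1) gives $\|v-u\|\le C\tau$. In both cases $\|u\|_{L^\infty}\le C$ and $\tau\|v-u\|\le C\delta$.

Put $\bar\phi=\phi^n+\frac\tau2v$ and $\tilde\phi=\phi^n+\tau v$. These functions and $\phi^*=\phi^n+\frac\tau2u$ are all within $C(\tau+\delta)$ of $\Phi$ in $L^\infty$. For any two of them, the divided difference $f[x,y]=x^2+xy+y^2-1$ is therefore within $C(\tau+\delta)$ of $f'(\Phi)$ in $L^\infty$.

*Step 2: the value at zero.* Since $F$ is quartic,
$$
F(\tilde\phi)-F(\phi^n)=\tau f(\bar\phi)v+\tfrac14\tau^3\bar\phi\,v^3 .
$$
Together with $\bar\phi-\phi^*=\frac\tau2(v-u)$, this gives
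$$
G_n(0)=\tfrac\tau2\big(f[\bar\phi,\phi^*]\,v,\;v-u\big)+\tfrac14\tau^2(\bar\phi,v^3).
$$
In particular, $G_1(0)=O(\tau^2)$. Replacing $f[\bar\phi,\phi^*]v$ by $f'(\Phi)\Phi_t$ changes the first term by at most
$$
C\tau(\tau+\delta)\|v-u\|\le C\tau\delta,
$$
where we used both $\tau\|v-u\|\le C\delta$ and $\|v-u\|\le C$. Replacing $(\bar\phi,v^3)$ by $(\Phi,\Phi_t^3)$ changes the second term by $O(\tau^2(\tau+\delta))=O(\tau\delta)$. Inserting (3.8) proves (3.4).

*Step 3: the remaining estimates.* We have
$$
G_n'(0)=\big(f[\tilde\phi,\phi^*](\tilde\phi-\phi^*),q\big)-(f(\phi^*),v).
$$
In $L^2$,
$$
\tilde\phi-\phi^*=\tfrac\tau2v+\tfrac\tau2(v-u)=\tfrac\tau2\Phi_t+O(\delta).
$$
The first term is therefore $\frac\tau2b+O(\delta)$. By (3.7),
$$
(f(\phi^*),v)=(f(\Phi^{*,n}),V^n)+O(\delta)=S(t^n+\tfrac\tau2)+O(\delta).
$$
This proves (3.5). The estimates (3.6) follow from $\Theta_n=G_n(0)+(f(\phi^*),v)$, from $a=-(f(\Phi),\psi)$, and from (3.7). The bounds on $G_n''$ follow from Theorem 2.1, (2.6) and (3.7). ∎

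**Lemma 3.4.** *There are constants $C_1$ and $c$ such that the following holds for every $L\ge1$. Let $\tau\le\min(\tau_0,L^{-2})$ and $1\le n\le N-1$, and suppose that $|\lambda_k|\le L\tau$ for $1\le k<n$. Then*
$$
|G_n(0)|\le C_1L\tau^2,\qquad |G_n'(0)+S_n|+|\Theta_n-S_n|\le C_1L\tau. \tag{3.9}
$$
*If also $|S_n|\ge K_L\tau$, where $K_L=\max(4C_1L,1/c)$, then $G_n$ has exactly two real roots. The only one in $[-c|S_n|,c|S_n|]$ is $\lambda_n^\star$, and*
$$
|\lambda_n^\star|\le2C_1L\tau^2/|S_n|\le\tau. \tag{3.10}
$$

*Proof.* Since $L\tau\le\tau^{1/2}$ and $\delta_n\le(1+T)L\tau$, Lemma 3.3 gives (3.9).

Let $B\ge1$ be a bound for $|S|$ on $[0,T]$ and for $G_n''$ on $[-1,1]$, and set $c=1/(4B)$. For $|\lambda|\le c|S_n|$,
$$
|G_n'(\lambda)+S_n|\le C_1L\tau+Bc|S_n|\le\tfrac12|S_n|.
$$
Thus $G_n$ is strictly monotone on this interval, with $|G_n'|\ge|S_n|/2$. Since
$$
2|G_n(0)|/|S_n|\le2C_1L\tau^2/|S_n|\le\tau\le c|S_n|,
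$$
the interval contains exactly one root, and this root satisfies (3.10). The interval is symmetric, so the root is $\lambda_n^\star$. Finally, $G_n$ is not constant, so it is strongly convex by Theorem 2.1. A strongly convex function with a simple root has exactly one other root. ∎

### 3.3. Proof of Theorem 3.1

Take $K=K_1$. Suppose that $\lambda_1,\dots,\lambda_{k-1}$ have been constructed and are bounded in modulus by $\tau$; this is vacuous for $k=1$. Lemma 3.4 with $L=1$ gives all the assertions at step $k$, together with $|\lambda_k|\le\tau$. The theorem follows by induction. ∎

## 4. Error analysis

For $\gamma>0$, define
$$
J_\gamma(t)=1+\int_0^t\frac{ds}{\gamma+|S(s)|}.
$$
We keep the constants $K$ and $\tau_0$ of Theorem 3.1.

**Theorem 4.1.** *Assume (3.1), and let $m\le N$.*

1. *If $\tau\le\tau_0$ and $|S_k|\ge K\tau$ for $1\le k<m$, then (O) satisfies $\mathcal N_m\le C\tau^2J_\tau(t^m)$.*
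2. *If $\tau\le\tau_0$ and $\gamma\ge2K\tau$, then (M) never breaks down, and $\mathcal N_m\le C\tau^2J_\gamma(t^m)$.*
3. *If $\Phi$ is not stationary and $\tau$ is sufficiently small, then (LR) satisfies*
$$
|\lambda_n|\le\frac{C\tau^2}{\tau+|S_n|}\quad(1\le n<N),\qquad \mathcal N_m\le C\tau^2J_\tau(t^m). \tag{4.1}
$$
*It solves (2.4) exactly at every step with $|S_n|\ge C\tau$.*

*In parts 1 and 2, $C$ depends only on $A^*$, $\varepsilon$ and $T$. In part 3, $C$ and the bound on $\tau$ also depend on $\Phi$. If $\Phi$ is not stationary and $\tau$ is sufficiently small, then $\tilde E^{n+1}<\tilde E^n$ at every step in parts 2 and 3.*

Part 1 gives $\mathcal N_N\le C\tau^2(1+T/\gamma)$ whenever $|S|\ge\gamma$, $\tau\le\tau_0$ and $\tau\le\gamma/K$. By part 2, scheme (M) with a fixed tolerance is of second order for every solution in $\mathcal R$. By part 3, scheme (LR) is always at least of first order. Its error is $O(\tau^{1+1/\nu})$ if $S$ has finitely many zeros, all of order at most $\nu$, with $\nu\ge2$. For simple zeros the error can be computed.

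**Theorem 4.2.** *Assume (3.1). Suppose that $S(0)\ne0$ and that the set $Z$ of zeros of $S$ in $[0,T]$ consists of simple zeros. Put*
$$
\kappa_\tau(t)=\sum_{\zeta\in Z}\frac{D(\zeta)}{S'(\zeta)}\log\big(\tau+|t-\zeta|\big).
$$
*For sufficiently small $\tau$, the error of (LR) satisfies*
$$
\max_{m\le N}\big\|e^m-\tau^2\kappa_\tau(t^m)\,\Delta f(\Phi^m)\big\|_{H^4}+\Big(\tau\sum_{k=0}^N\|e^k\|_{H^6}^2\Big)^{1/2}\le C\tau^2, \tag{4.2}
$$
*where $C$ depends on $\Phi$. The same estimate holds for (O) for as long as it is defined.*

Thus the error is $O(\tau^2)$ at any fixed distance from $Z$, including after a zero, and it is $O(\tau^2)$ in $\ell^2(0,T;H^6)$. If $D(\zeta)\ne0$ for some $\zeta\in Z$, the maximum error of (LR) is of exact order $\tau^2|\log\tau|$, because $\Delta f(\Phi(\zeta))\ne0$ by the next lemma.

### 4.1. A lower bound for the convexity

**Lemma 4.3.** *If $\Phi$ is not stationary, then $\Phi_t(t)\ne0$ for all $t\in[0,T]$, and $a_*:=\min_{[0,T]}a>0$.*

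*Proof.* We use the classical Dirichlet quotient argument for backward uniqueness; see [1]. The function $W=\Phi_t$ has mean zero and satisfies
$$
W_t+\mathcal AW=g:=\Delta(f'(\Phi)W),\qquad \|g\|^2\le C(\mathcal AW,W).
$$
Hence $\frac d{dt}\|W\|^2\le C\|W\|^2$, and so $W(0)\ne0$. As long as $W\ne0$, the quotient $Q=(\mathcal AW,W)/\|W\|^2$ obeys
$$
Q'=\frac{2(\mathcal AW-QW,g)-2\|\mathcal AW-QW\|^2}{\|W\|^2}\le\frac{\|g\|^2}{2\|W\|^2}\le CQ .
$$
Thus $Q$ stays bounded. Since $\frac d{dt}\log\|W\|\ge-Q-C\sqrt Q$, the function $W$ never vanishes.

If $a(t)=0$, then $f(\Phi(t))$ is constant. The continuous function $\Phi(t)$ then takes at most three values, so it is constant. Equation (2.1) gives $\Phi_t(t)=0$, a contradiction. ∎

### 4.2. Proof of Theorem 4.1

Since $S$ is Lipschitz, for $\gamma\ge\tau$ we have
$$
\tau\sum_{k=1}^{m-1}\frac1{\gamma+|S_k|}\le C\int_0^{t^m}\frac{ds}{\gamma+|S(s)|}. \tag{4.3}
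$$
By Lemma 3.2, each error bound therefore follows from the estimates $|\lambda_k|\le\tau^{1/2}$ and $|\lambda_k|\le C\tau^2/(\gamma+|S_k|)$, with $\gamma=\tau$ in parts 1 and 3.

*Part 1.* The required estimates were obtained in the proof of Theorem 3.1.

*Part 2.* Suppose inductively that $|\lambda_k|\le\tau$ for $k<n$. If $|\Theta_n|\le\gamma$, then $\lambda_n=0$. Otherwise (3.9) gives
$$
|S_n|\ge\gamma-C_1\tau\ge\gamma/2\ge K\tau .
$$
By Lemma 3.4, the required root exists and satisfies $|\lambda_n|\le\tau$ and $|\lambda_n|\le6C_1\tau^2/(\gamma+|S_n|)$.

*Part 3.* Fix $L=\max(1,4C_1/a_*)$, and suppose inductively that $|\lambda_k|\le L\tau$ for $k<n$. For small $\tau$, (3.6) gives $\beta_n\ge\alpha_n\ge a_*/2$. Lemma 2.2 and (3.9) then yield
$$
\lambda_n^2\le\frac{4}{a_*}|G_n(0)|\le\frac{4C_1L}{a_*}\tau^2\le L^2\tau^2.
$$
This closes the induction, with no condition on $S_n$. If $|S_n|\ge K_L\tau$, then $\lambda_n$ is a root and (3.10) applies. If $|S_n|<K_L\tau$, then
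$$
|\lambda_n|\le L\tau\le L(1+K_L)\frac{\tau^2}{\tau+|S_n|}.
$$
This proves (4.1).

*Energy decay.* In parts 2 and 3, Lemma 2.2 and (3.9) give $G_n(\lambda_n)\le|G_n(0)|\le C\tau^2$. By (3.7),
$$
\Delta\mu^{n+1}=v^n+\lambda_nq^n=\Phi_t(t^n)+O(\tau)\quad\text{in }L^2.
$$
Lemma 4.3 therefore bounds $\|\nabla\mu^{n+1}\|$ from below by a positive constant, for small $\tau$. The right side of (2.5) is then negative. ∎

**Remark 4.4.** In part 3, suppose that $G_n$ has a second root $\lambda^\sharp$. By Taylor's formula,
$$
G_n'(\lambda_n)+\tfrac12G_n''(\lambda')(\lambda^\sharp-\lambda_n)=0
$$
for some $\lambda'$. Since $G_n''\ge a_*/2$ and $|G_n'(\lambda_n)|\le|S_n|+C\tau$, we obtain $|\lambda^\sharp|\le C(\tau+|S_n|)$. The uniqueness radius $c|S_n|$ in Theorem 3.1 is therefore of optimal order.

### 4.3. A refined estimate for the multipliers

From here on, constants may depend on $\Phi$. The number $L$ is the one fixed in the proof of part 3.

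**Lemma 4.5.** *Under the assumptions of Theorem 4.2, scheme (LR) satisfies*
$$
\delta_N\le C\tau^2|\log\tau|,\qquad \Lambda_m=\tau^2\kappa_\tau(t^m)+O(\tau^2)\quad(m\le N).
$$

*Proof.* Since $S(0)\ne0$, the solution is not stationary, and (4.1) applies. Put $\rho(t)=\tau+|S(t)|$ and $\rho_n=\rho(t^n)$. The zeros are simple, hence finite in number, and
$$
\int_0^T\rho^{-1}dt\le C|\log\tau|,\qquad \int_0^T\rho^{-2}dt\le C\tau^{-1}. \tag{4.4}
$$
The values of $\rho$ at points a distance at most $\tau$ apart are comparable, so the same bounds hold for the corresponding Riemann sums. The bound on $\delta_N$ now follows from (4.1).

Let $\omega=DS/(\tau^2+S^2)$. We claim that, for $n\ge2$,
$$
\lambda_n=\tau^2\omega(t^n)+O\big(\tau^3\rho_n^{-2}+\tau^3|\log\tau|\,\rho_n^{-1}\big). \tag{4.5}
$$
If $|S_n|<K_L\tau$, then both $\lambda_n$ and $\tau^2\omega(t^n)$ are $O(\tau)=O(\tau^3\rho_n^{-2})$.

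If $|S_n|\ge K_L\tau$, then $\lambda_n$ is a root, so $0=G_n(0)+G_n'(0)\lambda_n+O(\lambda_n^2)$. By (3.4), (3.9) and (4.1),
$$
S_n\lambda_n=\tau^2D(t^n)+O\big(\tau|\lambda_{n-1}|+\tau|\lambda_n|+\tau\delta_n\big)=\tau^2D(t^n)+O\big(\tau^3\rho_n^{-1}+\tau^3|\log\tau|\big).
$$
Divide by $S_n$, and use $|S_n|\ge\rho_n/2$ and
$$
\Big|\frac1{S_n}-\frac{S_n}{\tau^2+S_n^2}\Big|\le C\tau\rho_n^{-2}.
$$
This proves (4.5).

We now multiply (4.5) by $\tau$ and sum. By (4.4), the remainders contribute $O(\tau^2+\tau^3|\log\tau|^2)=O(\tau^2)$. The term $n=1$ also contributes $O(\tau^2)$. Moreover, $|\omega|\le C/\tau$ and $|\omega'|\le C\rho^{-2}$, so
$$
\Big|\tau\sum_{n=1}^{m-1}\omega(t^n)-\int_0^{t^m}\omega\,dt\Big|\le\tau\max|\omega|+\tau\int_0^T|\omega'|\,dt\le C.
$$
Hence $\Lambda_m=\tau^2\int_0^{t^m}\omega\,dt+O(\tau^2)$.

Outside fixed small neighborhoods of the zeros, $\omega=O(1)$. Near $\zeta\in Z$ we have $D=\frac{D(\zeta)}{S'(\zeta)}S'+O(|S|)$. Therefore, on that neighborhood,
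$$
\omega=\frac{D(\zeta)}{S'(\zeta)}\,\frac d{dt}\,\tfrac12\log(\tau^2+S^2)+O(1),\qquad \tfrac12\log(\tau^2+S^2)=\log(\tau+|t-\zeta|)+O(1).
$$
Since $0\notin Z$, integration gives $\int_0^t\omega\,ds=\kappa_\tau(t)+O(1)$, uniformly in $t$. ∎

### 4.4. Proof of Theorem 4.2

The logarithm is square integrable, so $\tau\sum_k\kappa_\tau(t^k)^2\le C$. Lemma 4.5 then gives $\tau\sum_k\Lambda_k^2\le C\tau^4$. By the first estimate in (3.2), $z$ is $O(\tau^2)$ in $\ell^\infty(0,T;H^4)\cap\ell^2(0,T;H^6)$. Substituting Lemma 4.5 into $e^m=z^m+\Lambda_m\psi^m$ proves (4.2). ∎

## 5. Sharpness of the solvability condition

**Theorem 5.1.** *Let $T>0$, and use any starting values satisfying (3.1).*

1. *For every $\varepsilon\in(0,1)$, there is a nonempty open set of initial data in $H^{14}$ with the following property. For each datum in this set there is $c>0$ such that, for every sufficiently small $\tau$, scheme (O) breaks down at a step $n<N$, although $|S|\ge c\tau$ on $[0,t^n]$.*
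2. *For $\varepsilon^2=0.26$, there is a nonempty open set of initial data in $H^{14}$ for which $S$ changes sign in $(0,T)$ and, for every sufficiently small $\tau$, scheme (O) reaches $t^N$. Its error $\max_m\|e^m\|_{H^4}$ lies between two positive multiples of $\tau^2|\log\tau|$.*

By part 1, the threshold $K\tau$ in Theorem 3.1 cannot be replaced by any quantity that is $o(\tau)$. Part 1 also shows that reducing the time step need not prevent a breakdown. A failure at $\tau=10^{-7}$ was observed numerically in [3, Section 2]. By part 2, the condition $S\ne0$ is not necessary for the original scheme to exist and converge.

### 5.1. The scheme near a simple zero

**Lemma 5.2.** *Suppose that $S$ has exactly one zero $t_*$ in $[0,T]$, that $0<t_*<T$, and that $\sigma=S'(t_*)\ne0$. Let $a,b,D$ denote the values at $t_*$, and let $Y$ be the largest root of*
$$
aY^2=|D|+\tfrac12|b|Y.
$$
*The following statements hold for every sufficiently small $\tau$.*

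1. *If*
$$
D-\tfrac12|b|Y>\frac{\sigma^2}{16a}, \tag{5.1}
$$
*then (O) breaks down at a step $n$ with $t^n\le t_*+\tau b/(2\sigma)$.*
2. *If*
$$
D<0\qquad\text{and}\qquad b^2<2a|D|, \tag{5.2}
$$
*then (O) never breaks down.*

*Proof.* We run (LR) and determine whether $G_n$ has a real root. Put
$$
y_n=\lambda_n/\tau,\qquad x_n=(t^n-t_*)/\tau,\qquad \mathcal W=\{n:\ |t^n-t_*|\le\tau^{1/2}\}.
$$
We know that $|y_n|\le L$, and $\delta_N=o(\tau)$ by Lemma 4.5. Lemma 3.3 therefore gives, uniformly for $n\in\mathcal W$ as $\tau\to0$,
$$
G_n(0)=\tau^2\big(D-\tfrac12by_{n-1}+o(1)\big),\qquad \beta_n=2a+o(1). \tag{5.3}
$$

Let $Y_\tau=\max_{n\in\mathcal W}|y_n|$. At the index just before $\mathcal W$, (4.1) gives $|y_n|\le C\tau^{1/2}$. The first inequality of Lemma 2.2 and (5.3) thus imply
$$
aY_\tau^2\le|D|+\tfrac12|b|Y_\tau+o(1).
$$
It follows that $\limsup_{\tau\to0}Y_\tau\le Y$, and hence
$$
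\big|\tau^{-2}G_n(0)-D\big|\le\tfrac12|b|Y+o(1)\qquad(n\in\mathcal W). \tag{5.4}
$$

For part 1, choose the index $n$ with $\frac b{2\sigma}-1<x_n\le\frac b{2\sigma}$. By (3.5),
$$
|G_n'(0)|=\tau\Big(|\sigma|\,\Big|x_n+\frac12-\frac b{2\sigma}\Big|+o(1)\Big)\le\tau\Big(\frac{|\sigma|}2+o(1)\Big).
$$
The last inequality of Lemma 2.2 now yields
$$
\min_{\mathbb R}G_n\ge\tau^2\Big(D-\tfrac12|b|Y-\frac{\sigma^2}{16a}+o(1)\Big)>0.
$$
Since (O) agrees with (LR) until its first breakdown, it breaks down at this step or earlier.

For part 2, we first note that $\frac12|b|Y<|D|$. Otherwise $aY^2\le|b|Y$, so that $|D|\le\frac12|b|Y\le b^2/(2a)$, contrary to (5.2). By (5.4), $G_n(0)<0$ for all $n\in\mathcal W$, and strong convexity provides two real roots. For $n\notin\mathcal W$ we have $|S_n|\ge c\tau^{1/2}\ge K_L\tau$, and Lemma 3.4 provides the roots. ∎

### 5.2. Proof of Theorem 5.1

We use small perturbations of $\Phi=0$ that contain one growing and one decaying mode. Let $\chi_p=\cos(px_1)/\|\cos(px_1)\|$. Choose an integer $p\ge2$ such that
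$$
r=1-\varepsilon^2>0,\qquad s=\varepsilon^2p^4-p^2>0 .
$$
For a fixed $t_*\in(0,T)$, the function
$$
U=\sqrt s\,e^{r(t-t_*)}\chi_1+\sqrt r\,e^{-s(t-t_*)}\chi_p
$$
solves the linearized equation $U_t+\mathcal AU+\Delta U=0$.

Write $\Phi=\theta u$ with $\theta>0$. Then (2.1) becomes $u_t+\mathcal Au+\Delta u=\theta^2\Delta(u^3)$. Since $H^{14}$ is an algebra, the energy estimate in that space gives
$$
\frac d{dt}\|u-U\|_{H^{14}}^2\le C\|u-U\|_{H^{14}}^2+C\theta^4\|u\|_{H^{14}}^6 .
$$
Let $\theta$ and $\|u(0)-U(0)\|_{H^{14}}$ tend to zero. By local well-posedness and Gronwall's inequality, $u$ exists on $[0,T]$ and converges to $U$ in $C([0,T];H^{14})$. Using the equation, it also converges in $C^j([0,T];H^{14-4j})$ for $j\le3$, and hence in $\mathcal R$.

Consequently, in $C^1[0,T]$,
$$
\theta^{-2}S\to-(U,U_t)=rs\big(e^{-2s(t-t_*)}-e^{2r(t-t_*)}\big),
$$
and, uniformly on $[0,T]$,
$$
\theta^{-2}a\to\|\nabla U\|^2,\qquad \theta^{-2}b\to(U_t,\Delta U),\qquad \theta^{-2}D\to-\tfrac12(U_t,U_{tt}).
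$$
The limit of $\theta^{-2}S$ has a strictly negative derivative and vanishes at $t_*$. Thus, close to the limit, $S$ has exactly one zero, which is simple and tends to $t_*$. At this zero, the values of $\theta^{-2}(\sigma,a,b,D)$ tend to
$$
\sigma=-2rs(r+s),\qquad a=s+p^2r,\qquad b=rs(p^2-1),\qquad D=\tfrac12rs(s^2-r^2). \tag{5.5}
$$
Conditions (5.1) and (5.2) are open, and they are unchanged when $\sigma,a,b,D$ are multiplied by a common positive factor. If one of them holds for (5.5), it therefore holds for a fixed small $\theta$ and all $u(0)$ in a ball about $U(0)$. It remains to check the values (5.5).

*Part 1.* Fix $\varepsilon\in(0,1)$ and let $p\to\infty$, so that $s\to\infty$ and $p^2=O(s^{1/2})$. Then
$$
a\sim s,\qquad b=O(s^{3/2}),\qquad D\sim\tfrac12rs^3,\qquad \sigma^2\sim4r^2s^4 .
$$
Also $Y\le\sqrt{|D|/a}+|b|/(2a)=O(s)$. Hence
$$
s^{-3}\Big(D-\tfrac12|b|Y-\frac{\sigma^2}{16a}\Big)\to\frac r2-\frac{r^2}4>0,
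$$
and (5.1) holds for large $p$.

Since $b>0>\sigma$, Lemma 5.2 shows that the breakdown occurs at a time $t^n$ that precedes the zero of $S$ by at least $\tau|b/(2\sigma)|$. The zero is unique and simple, so $|S|\ge c\tau$ on $[0,t^n]$.

*Part 2.* Take $\varepsilon^2=0.26$ and $p=2$, so that $r=0.74$ and $s=0.16$. Then $D<0$, and the inequality $b^2<2a|D|$ is equivalent to
$$
9rs<(s+4r)(r^2-s^2).
$$
The two sides equal $1.0656$ and $1.62864$, so (5.2) holds. By Lemma 5.2, scheme (O) coincides with (LR) up to $t^N$. Since $D\ne0$ at the zero, Theorem 4.2 and Lemma 4.3 give the two-sided error bound. ∎

## 6. Concluding remarks

For the Cahn–Hilliard equation, the original Lagrange multiplier scheme is solvable as long as $|S|$ exceeds a fixed multiple of the time step, and this threshold has the optimal order. No assumption on $S$ is needed for the modified scheme of [3] or for the least-residual scheme. Passing through a simple zero with the least-residual scheme costs at most a logarithmic factor, and only near that zero.

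Some questions remain. Conditions (5.1) and (5.2) do not cover every simple zero, and the breakdown result concerns the root nearest to $\eta=1$. We have not shown that the rate $\tau^{1+1/\nu}$ is attained at multiple zeros. At steps where (2.4) is not solved exactly, energy decay is proved only for small $\tau$. Finally, as in [3], the analysis is semi-discrete in time, and the constants depend on $\varepsilon$ and $T$ through Gronwall's inequality.
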